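\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ga}{\Gamma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\crg}{C_r^*(\ga)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\ab}{\mathrm{abs}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Completely bounded maps and the Novikov Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We ask how much of the exactness of $\crg$ is needed to embed a
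  discrete group $\ga$ uniformly in a Hilbert space, and so to obtain
  the Novikov conjecture.  The main result says that completely bounded
  approximations which vanish at infinity are enough, with neither
  positivity nor a bound on their norms.  It rests on a dichotomy: a
  metric space either embeds uniformly, or else every Schur multiplier
  vanishing at infinity becomes exponentially small somewhere.  The
  exponential threshold is optimal.  As a consequence, groups with the
  weak Haagerup property embed uniformly, whatever their constant.
\end{abstract}
\maketitle

\section{Introduction}

A map $f$ of a metric space $(X,d)$ into a Hilbert space is called a
{\it uniform\/} (or {\it coarse}) {\it embedding\/} when
\begin{equation*}
  \rho_-(d(x,y))\leq \| f(x) - f(y) \| \leq \rho_+(d(x,y)),
  \quad\text{for all $x$, $y\in X$},
\end{equation*}
for some pair of non-decreasing functions $\rho_\pm$ tending to infinity.
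A countable group $\ga$ will always carry a right invariant metric with
finite balls, for instance a word metric.  Its embeddability does not
depend on the choice.  The notion owes its importance to the following
theorem of Yu and Skandalis--Tu--Yu \cite{yu}, \cite[Theorem 6.1]{sty}.

\begin{thm}\label{thm:yu}
  For a countable group which is uniformly embeddable in a Hilbert
  space, the Baum--Connes assembly map is injective.  In particular, the
  group satisfies the Novikov conjecture.
\end{thm}

Guentner and Kaminker \cite{gk} proved that $\ga$ is uniformly embeddable
if the inclusion of $\crg$ into the uniform Roe algebra $UC^*(\ga)$ is
nuclear, and Ozawa \cite{ozawa} showed that this hypothesis is equivalent
to exactness of $\crg$.  Exactness is not necessary, by Osajda's examples
\cite{osajda}.  On the other hand it cannot be weakened to local
reflexivity, by a recent example of Zhao and Dong \cite{zd}.

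The argument of \cite{gk} attaches to a linear map
$T:\crg\to\B(l^2(\ga))$ the function
\begin{equation}\label{eq:uT}
  u_T(s,t)=\la T(\lambda_{st^{-1}})\delta_t,\delta_s\ra,
  \qquad s,t\in\ga,
\end{equation}
where $\lambda$ is the left regular representation.  We say that $T$
{\it vanishes at infinity\/} if $u_T(s,t)\to0$ uniformly as
$d(s,t)\to\infty$.  Nuclearity provides approximations to the inclusion
which have finite rank, and therefore vanish at infinity, and which are
completely positive, so that $u_T$ is positive definite.

Later work has stayed close to positivity.  Knudby and Li \cite{kl},
extending a result of Dong and Ruan \cite[Theorem 5.3]{dr}, showed that
positive definite functions may be replaced by Schur multipliers of norm
at most one.  They deduced that groups with weak Haagerup constant $1$
are uniformly embeddable.  Their proof exponentiates the multipliers and
needs the constant to be exactly $1$.  Li, Zhang and Zhu \cite{lzz} have
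recently characterized embeddability by the action of positive definite
multipliers on ghost operators.

The aim of this note is to dispense with positivity and with the bound on
the norms.  Our main result is the following.

\begin{thm}\label{thm:main}
  For a countable discrete group $\ga$ the following are equivalent.  In
  {\rm (ii)--(v)} all maps are completely bounded maps
  $\crg\to\B(l^2(\ga))$ which vanish at infinity.
  \begin{enumerate}
  \item $\ga$ is uniformly embeddable in a Hilbert space.
  \item The inclusion of $\crg$ into $UC^*(\ga)$ is a point-norm limit
    of unital completely positive maps with values in $UC^*(\ga)$.
  \item For each $x\in\crg\otimes_{\min}\B(l^2(\N))$ of norm one there
    is a map $T$ with $\|(T\otimes\id)(x)-x\|<1$.
  \item There are maps $T_n$ such that
    $\|T_n(\lambda_g)-\lambda_g\|\leq 1/2$ for $d(g,e)\leq n$, and
    \begin{equation*}
      \liminf_{n\to\infty}\tfrac1n\log\|T_n\|_{\cb}=0 .
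    \end{equation*}
  \item For each $\epsilon>0$ there is a map $T$ with
    $|u_T(s,t)|\geq e^{-\epsilon d(s,t)}$ for all $s$, $t\in\ga$.
  \end{enumerate}
  Each of these conditions implies the Novikov conjecture for $\ga$.
\end{thm}

The equivalence of (i) and (ii) is essentially in \cite{gk}.  What is new
is that each of (iii), (iv) and (v) implies (i).  No bound on
$\|T\|_{\cb}$ appears in (iii) or (v), and in (iv) the norms may grow at
any subexponential rate.  This is best possible.  Every finitely
generated group, embeddable or not, has maps as in (iv) with
exponentially growing norms, and satisfies the inequality in (v) for some
$\epsilon$.

The theorem comes from a statement about arbitrary metric spaces, with no
assumption of discreteness or bounded geometry.  Schur multipliers and
their norm $\|\cdot\|_S$ are recalled in Section~\ref{sec:schur}.

\begin{thm}\label{thm:gap}
  Let $X$ be a metric space which is not uniformly embeddable in a
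  Hilbert space.  There are constants $C$, $c>0$ such that
  \begin{equation*}
    \inf_{d(x,y)\leq R}|k(x,y)|\leq Ce^{-cR}\,\|k\|_S
  \end{equation*}
  for every $R\geq0$ and every Schur multiplier $k$ on $X$ which
  vanishes at infinity.
\end{thm}

For example, $X$ embeds as soon as $e^{-td}$ is a Schur multiplier for
every $t>0$, however large the norms may be.  In Section~\ref{sec:wh} we
deduce that the theorem of Knudby and Li holds for every weak Haagerup
constant.  For discrete groups we show that even a weak$^*$ version of
the weak Haagerup property, with no constant at all, is sufficient.

\section{Negative type functions and finite matrices}

In this section we express the failure of uniform embeddability as an
inequality between finite matrices.

A real symmetric function $h$ on $X\times X$, zero on the diagonal, has
{\it negative type\/} if $\sum_{ij} a_ia_jh(x_i,x_j)\leq0$ for all finite
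families of points $x_i$ and real numbers $a_i$ with $\sum_i a_i=0$.  We
use two theorems of Schoenberg \cite{schoenberg}.  First, these are
exactly the functions $\|f(x)-f(y)\|^2$ with $f$ a map into a Hilbert
space.  Second, for such an $h$ the function $e^{-h}$ is positive
definite, and so $1-e^{-h}$ again has negative type.

A matrix $a$ indexed by a subset of $X$ has {\it width\/} at most $r$ if
$a(x,y)=0$ whenever $d(x,y)>r$.  Norms of matrices are operator norms on
$l^2$, and inequalities between matrices refer to the operator order.

The next result is a form of the Poincar\'e inequalities of Tessera
\cite{tessera} and Ostrovskii \cite{ostrovskii}.  Matrix obstructions of
the same kind are derived from these inequalities in
\cite[Section 3]{lzz}.  We include a proof of the version that we need.

\begin{thm}\label{thm:matrices}
  Suppose that the metric space $X$ is not uniformly embeddable in a
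  Hilbert space.  Then there are constants $r\geq1$ and $0<\theta<1$,
  finite sets $F_n\subset X$, and symmetric matrices $A_n$, $B_n$ on
  $F_n$ with non-negative entries, such that for all $n\geq1$
  \begin{enumerate}
  \item $A_n$ has width at most $r$, and $B_n(x,y)=0$ if $d(x,y)<n$,
  \item $\|A_n\|=1$ and $\|B_n\|\leq1$, and
  \item $0\leq A_n\leq\theta+B_n$.
  \end{enumerate}
\end{thm}

\begin{proof}
  For integers $n>j\geq1$, call a function $h$ {\it $(j,n)$-separating\/}
  if $h(x,y)<2^{-j}$ when $d(x,y)\leq j$, and $h(x,y)>1$ when
  $d(x,y)\geq n$.

  Suppose that for each $j$ there is an $n_j>j$ such that every finite
  subset of $X$ carries a $(j,n_j)$-separating function $h$ of negative
  type.  Take a pointwise cluster point of the functions $1-e^{-h}$ as
  the finite set increases.  This is a negative type function
  $h_j:X\times X\to[0,1]$ with $h_j\leq2^{-j}$ where $d\leq j$, and
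  $h_j\geq1/2$ where $d\geq n_j$.  The sum has negative type and satisfies
  \begin{equation*}
    \tfrac12\,\#\{j:n_j\leq d(x,y)\}\leq\sum_j h_j(x,y)\leq d(x,y)+1 ,
  \end{equation*}
  so it defines a uniform embedding.  This is contrary to the hypothesis.

  Hence there is an $r$ such that, for each $n>r$, some finite set $F$
  carries no $(r,n)$-separating function of negative type.  We construct
  $A_n$ and $B_n$ for $n>r$.  Those for $r+1$ will serve for smaller $n$.

  In the space of real symmetric functions on $F\times F$, the
  $(r,n)$-separating functions form a non-empty open convex set, disjoint
  from the convex cone of negative type functions.  Choose a non-zero
  symmetric $\gamma$ such that $\sum_{x,y}\gamma(x,y)h(x,y)$ is
  non-negative on the cone and non-positive on the open set.  The latter
  condition forces $\gamma=\alpha-\beta$, where $\alpha$ and $\beta$ have
  non-negative entries, $\alpha$ is supported where $d\leq r$, and
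  $\beta$ is supported where $d\geq n$.  It also forces the total masses
  to satisfy $2^{-r}m_\alpha\leq m_\beta$.  Thus $\beta\neq0$, and we
  normalize so that $m_\beta=1$ and $m_\alpha\leq2^r$.

  Let $D_\alpha$ and $D_\beta$ be the diagonal matrices of row sums, and
  put $D=D_\alpha+D_\beta$.  Let $F_n\subset F$ be the set on which $D$
  is non-zero, and restrict all matrices to it.  For $f:F_n\to\C$ we have
  \begin{equation*}
    \sum_{x,y}\alpha(x,y)\,|f(x)\pm f(y)|^2
      =2\la(D_\alpha\pm\alpha)f,f\ra ,
  \end{equation*}
  and likewise for $\beta$.  Therefore $D_\alpha+\alpha\geq0$.  Testing
  $\gamma$ on $|f(x)-f(y)|^2$ gives $D_\beta-\beta\leq D_\alpha-\alpha$.
  It follows that the matrices
  \begin{equation*}
    A'=D^{-1/2}(\alpha+D_\alpha+3D_\beta)D^{-1/2},\qquad
    B'=D^{-1/2}\beta D^{-1/2}
  \end{equation*}
  satisfy $0\leq A'\leq2+B'$.  Let $w(x)=D(x,x)^{1/2}$.  Then
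  $(B'w)(x)\leq w(x)$ for all $x$, so $\|B'\|\leq1$ by the Schur test.
  Also
  \begin{equation*}
    \|A'\|\geq\frac{\la A'w,w\ra}{\la w,w\ra}
      =\frac{2m_\alpha+3}{m_\alpha+1}\geq2+\delta,
    \qquad\text{where }\delta=\frac1{2^r+1}.
  \end{equation*}
  Take $A_n=A'/\|A'\|$, $B_n=B'/\|A'\|$ and $\theta=2/(2+\delta)$.
\end{proof}

By the Perron--Frobenius theorem there are unit vectors
$v_n\in l^2(F_n)$, with non-negative entries, such that $A_nv_n=v_n$.  We
keep this notation for the rest of the paper.

\section{Schur multipliers}\label{sec:schur}

In this section we prove that a Schur multiplier which vanishes at
infinity cannot detect the spectrum of $A_n$ above $\theta$.

Inner products are linear in the first variable.  A function
$k:X\times X\to\C$ is a {\it Schur multiplier\/} if
$k(x,y)=\la p(y),q(x)\ra$ for bounded maps $p$, $q$ of $X$ into a Hilbert
space $\H$.  Its norm $\|k\|_S$ is the infimum of
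$\|p\|_\infty\|q\|_\infty$.  This agrees with the usual definition
\cite[Chapter 8]{paulsen}.  Define $V_p:l^2(X)\to l^2(X)\otimes\H$ by
$V_p\delta_y=\delta_y\otimes p(y)$.  The entrywise product of $k$ with an
operator $a$ is then
\begin{equation}\label{eq:factor}
  k\circ a=V_q^*(a\otimes1)V_p .
\end{equation}
So $a\mapsto k\circ a$ has completely bounded norm at most $\|k\|_S$.  It
is unital and completely positive if $k$ is positive definite and equal
to $1$ on the diagonal.  Taking tensor products shows that
$\|\,|k|^2\|_S\leq\|k\|_S^2$.  We write $S_0(X)$ for the space of Schur
multipliers which {\it vanish at infinity}, meaning that
$\sup_{d(x,y)>R}|k(x,y)|\to0$ as $R\to\infty$.

The characteristic function of $\{d\leq R\}$ is in general far from
positive definite.  The following lemma bounds the defect in terms of the
pairs at distance between $R$ and $2R$.

\begin{lem}\label{lem:sample}
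  Let $u:X\to\H$ be finitely supported, and put $W=\sum_x\|u(x)\|$.  For
  every $R\geq0$ and every integer $N\geq2$,
  \begin{equation*}
    \sum_{d(x,y)\leq R}\la u(y),u(x)\ra\ \geq\ -\frac{W^2}{N-1}
      -\frac{N^2}{2}\sum_{R<d(x,y)\leq2R}\|u(x)\|\,\|u(y)\| .
  \end{equation*}
\end{lem}

\begin{proof}
  We may assume that $W=1$.  Denote the sum on the left, which is real,
  by $Q$, and the sum on the right by $L$.  Choose points
  $y_1,\dots,y_N$ independently with law $\|u(\cdot)\|$.  Put
  $e_i=u(y_i)/\|u(y_i)\|$ and
  \begin{equation*}
    Z=\sum_{i,j\,:\,d(y_i,y_j)\leq R}\la e_i,e_j\ra .
  \end{equation*}
  The expectation of $Z$ is $N+N(N-1)Q$.  If none of the distances
  $d(y_i,y_j)$ lies in $(R,2R]$, then $d(y_i,y_j)\leq R$ is an
  equivalence relation on the indices.  In that case $Z$ is the sum of
  $\|\sum_{i\in I}e_i\|^2$ over the classes $I$, so $Z\geq0$.  The
  opposite case has probability at most $\binom N2L$, and $Z\geq-N^2$
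  always.  Thus $N+N(N-1)Q\geq-N^2\binom N2L$, as required.
\end{proof}

We come to the key estimate.  For positive definite $k$ one can simply
multiply the inequality $A_n\leq\theta+B_n$ by $k$.  A general multiplier
destroys the inequality, and our task is to manufacture positive
functionals from it.  The projection $P$ below does the job usually done
by the polar decomposition of a functional.

\begin{thm}\label{thm:key}
  Let $A_n$, $B_n$ and $\theta$ have the properties listed in
  Theorem~\ref{thm:matrices}.  For every $k\in S_0(X)$ and every
  continuous function $f$ on $[0,1]$,
  \begin{equation*}
    \limsup_{n\to\infty}\|k\circ f(A_n)\|
      \leq\|k\|_S\,\max_{[0,\theta]}|f| .
  \end{equation*}
\end{thm}

\begin{proof}
  Write $k(x,y)=\la p(y),q(x)\ra$.  Fix a free ultrafilter $\U$ on $\N$
  and unit vectors $\sigma_n$, $\tau_n\in l^2(F_n)$.  Since these choices
  are arbitrary, it is enough to prove that
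  \begin{equation}\label{eq:goal}
    \Bigl|\lim_\U\la(k\circ f(A_n))\sigma_n,\tau_n\ra\Bigr|
      \leq\|p\|_\infty\|q\|_\infty\max_{[0,\theta]}|f| .
  \end{equation}

  For a matrix $a$, let $|a|$ be the matrix of absolute values of its
  entries.  Let $\cR$ be the set of sequences $a=(a_n)$, with $a_n$ a
  matrix on $F_n$, such that
  \begin{equation*}
    \|a\|_\ab=\sup_n\bigl\|\,|a_n|\,\bigr\|<\infty .
  \end{equation*}
  This is a unital $*$-algebra, and $\|\cdot\|_\ab$ is submultiplicative
  and invariant under $*$.  Let $\A\subset\cR$ be the $*$-subalgebra of
  sequences of bounded width.  Then $A=(A_n)\in\A$ and $B=(B_n)\in\cR$.
  For $a\in\cR$, let $a^{[R]}\in\A$ be obtained by setting the entries
  with $d(x,y)>R$ equal to zero.

  Let $\K$ be the ultraproduct along $\U$ of the Hilbert spaces
  $l^2(F_n)\otimes\H$.  The operators $a_n\otimes1$ define a
  $*$-representation $\pi$ of $\cR$ on $\K$, with
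  $\|\pi(a)\|\leq\|a\|_\ab$.  Let $\xi$, $\eta\in\K$ be represented by
  $(V_p\sigma_n)$ and $(V_q\tau_n)$.  By \eqref{eq:factor},
  \begin{equation}\label{eq:coeff}
    \la\pi(a)\xi,\eta\ra=\lim_\U\la(k\circ a_n)\sigma_n,\tau_n\ra,
    \qquad a\in\cR .
  \end{equation}
  Approximating $f$ uniformly by polynomials, we see that the limit in
  \eqref{eq:goal} is $\la f(\pi(A))\xi,\eta\ra$.  Let $P$ be the
  projection onto the closure of $\pi(\A)\eta$.  It commutes with
  $\pi(\A)$, and $P\eta=\eta$.

  We claim that the following hold for every $a\in\cR$:
  \begin{enumerate}
  \item the limit $E(a)=\lim_{R\to\infty}\pi(a^{[R]})$ exists in the
    weak operator topology,
  \item $E(a^*a)\geq0$, and
  \item $P\pi(a)\pi(b)\xi=PE(a)\pi(b)\xi$ for all $b\in\A$.
  \end{enumerate}

  Let us first see how they give \eqref{eq:goal}.  By (i), $P$ commutes
  with every $E(a)$.  Clearly $E(1)=1$ and $E(A)=\pi(A)$.  Also $E(B)=0$,
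  because $B_n^{[R]}=0$ for $n>R$.  Fix $b\in\A$ and put
  $\zeta=P\pi(b)\xi$.  On the $C^*$-algebra $\overline{\pi(\cR)}$
  consider the bounded functional
  \begin{equation*}
    \psi(S)=\la S\pi(b)\xi,\zeta\ra .
  \end{equation*}
  Since $P\zeta=\zeta$, property (iii) gives
  \begin{equation*}
    \psi(\pi(a))=\la E(a)\pi(b)\xi,P\zeta\ra=\la E(a)\zeta,\zeta\ra,
    \qquad a\in\cR .
  \end{equation*}
  By (ii) and continuity, $\psi$ is positive.  Applying it to the
  inequality $\pi(A)\leq\theta+\pi(B)$, we obtain
  \begin{equation*}
    \la\pi(A)\zeta,\zeta\ra\leq\theta\|\zeta\|^2 .
  \end{equation*}
  As $b$ varies, the vectors $\zeta$ form a linear subspace which is
  invariant under $\pi(A)$ and contains $P\xi$.  On its closure we have
  $0\leq\pi(A)\leq\theta$.  Therefore
  \begin{equation*}
    |\la f(\pi(A))\xi,\eta\ra|=|\la f(\pi(A))P\xi,\eta\ra|
      \leq\|\xi\|\,\|\eta\|\max_{[0,\theta]}|f| ,
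  \end{equation*}
  and \eqref{eq:goal} follows.

  It remains to check the three claims.  For (i), let $\zeta$ and
  $\zeta'$ now be arbitrary vectors of $\K$, represented by bounded
  sequences of functions $\zeta_n$, $\zeta_n':F_n\to\H$.  For $c\in\cR$
  put
  \begin{equation*}
    M_c(R)=\lim_\U\sum_{d(x,y)\leq R}
       |c_n(x,y)|\,\|\zeta_n(y)\|\,\|\zeta_n'(x)\| .
  \end{equation*}
  This is non-decreasing in $R$ and bounded by
  $\|c\|_\ab\|\zeta\|\|\zeta'\|$, so it converges as $R\to\infty$.  For
  $R<R'$ we have
  \begin{equation*}
    \bigl|\la(\pi(a^{[R']})-\pi(a^{[R]}))\zeta,\zeta'\ra\bigr|
      \leq M_a(R')-M_a(R).
  \end{equation*}
  Since $\|\pi(a^{[R]})\|\leq\|a\|_\ab$ for all $R$, this proves (i).

  For (ii), take $\zeta'=\zeta$, and for $z\in F_n$ put
  $u_z(y)=a_n(z,y)\zeta_n(y)$.  Then
  \begin{equation*}
    \bigl\la((a_n^*a_n)^{[R]}\otimes1)\zeta_n,\zeta_n\bigr\ra
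      =\sum_{z}\ \sum_{d(x,y)\leq R}\la u_z(y),u_z(x)\ra .
  \end{equation*}
  With $c=(|a_n|^*|a_n|)\in\cR$ we also have
  \begin{gather*}
    \sum_z\Bigl(\sum_y\|u_z(y)\|\Bigr)^2\leq\|a\|_\ab^2\|\zeta_n\|^2,\\
    \sum_z\|u_z(x)\|\,\|u_z(y)\|
      =c_n(x,y)\,\|\zeta_n(x)\|\,\|\zeta_n(y)\| .
  \end{gather*}
  Apply Lemma~\ref{lem:sample} to each $u_z$, sum over $z$, and take the
  limit along $\U$.  The result is
  \begin{equation*}
    \la\pi((a^*a)^{[R]})\zeta,\zeta\ra\geq
      -\frac{\|a\|_\ab^2\|\zeta\|^2}{N-1}
      -\frac{N^2}{2}\bigl(M_c(2R)-M_c(R)\bigr).
  \end{equation*}
  Letting first $R\to\infty$ and then $N\to\infty$ gives (ii).

  Finally we prove (iii), the only step which uses the vanishing of $k$
  at infinity.  Let $b$, $c\in\A$ have width at most $s$.  The entries of
  $c^*(a-a^{[R]})b$ are zero where $d\leq R-2s$.  Hence, by
  \eqref{eq:coeff},
  \begin{equation*}
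    \bigl|\la\pi(a-a^{[R]})\pi(b)\xi,\pi(c)\eta\ra\bigr|\leq
      \|c\|_\ab\|a\|_\ab\|b\|_\ab\sup_{d(x,y)>R-2s}|k(x,y)| .
  \end{equation*}
  The right side tends to zero as $R\to\infty$.  So
  $(\pi(a)-E(a))\pi(b)\xi$ is orthogonal to $\pi(\A)\eta$, which is
  (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
  Take the matrices of Theorem~\ref{thm:matrices}, and let
  $j=\lfloor R/r\rfloor$.  The matrix $A_n^j$ has non-negative entries
  and width at most $R$, and it fixes the non-negative unit vector $v_n$.
  Consequently
  \begin{equation*}
    \inf_{d(x,y)\leq R}|k(x,y)|^2
      \leq\la(|k|^2\circ A_n^j)v_n,v_n\ra\leq\|\,|k|^2\circ A_n^j\|
  \end{equation*}
  for every $n$.  Theorem~\ref{thm:key}, applied to $|k|^2\in S_0(X)$ and
  $f(t)=t^j$, bounds the upper limit of the right side by
  $\theta^j\|k\|_S^2$.  We may therefore take $C=\theta^{-1/2}$ and
  $c=-(\log\theta)/2r$.
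\end{proof}

\section{Completely bounded maps}

We now specialize to a countable group $\ga$.  The {\it uniform Roe
algebra\/} $UC^*(\ga)$ is the norm closure of the bounded operators of
finite width on $l^2(\ga)$.  The operator $\lambda_g$ has width $d(g,e)$,
so $UC^*(\ga)$ contains $\crg$.

Every compact linear map $T:\crg\to UC^*(\ga)$ vanishes at infinity.
Indeed, the set of operators $T(\lambda_g)$ is totally bounded, so for
each $\epsilon>0$ there is an $R$ such that all of them lie within
$\epsilon$ of operators of width at most $R$.  In particular, the
hypothesis of \cite{gk} implies condition (ii) of
Theorem~\ref{thm:main}.

We will pass between maps and multipliers in both directions.  Let $T$ be
completely bounded.  By Wittstock's theorem \cite[Theorem 8.4]{paulsen},
$T(x)=W^*\rho(x)V$ for a representation $\rho$ and operators with
$\|V\|\|W\|=\|T\|_{\cb}$.  Then
\begin{equation*}
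  u_T(s,t)=\la\rho(\lambda_{t^{-1}})V\delta_t,\,
              \rho(\lambda_{s^{-1}})W\delta_s\ra ,
\end{equation*}
so $u_T$ is a Schur multiplier and $\|u_T\|_S\leq\|T\|_{\cb}$.
Conversely, a Schur multiplier $k$ defines a completely bounded map
$T(x)=k\circ x$ of $\crg$ into $UC^*(\ga)$, and $u_T=k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Assume (i).  Let $h(s,t)$ be the squared distance between the images
  of $s$ and $t$ under a uniform embedding.  For $\mu>0$ the function
  $e^{-\mu h}$ is positive definite, equals $1$ on the diagonal, and
  vanishes at infinity.  The corresponding unital completely positive
  maps $T_\mu$ satisfy
  \begin{equation*}
    \|T_\mu(\lambda_g)-\lambda_g\|\leq\mu\,\rho_+(d(g,e))^2 .
  \end{equation*}
  Letting $\mu\to0$ gives (ii).  For (v), put
  $\mu_j=(1+\rho_+(j+1)^2)^{-1}$ and
  \begin{equation*}
    k=\sum_{j\geq0}e^{1-\epsilon j}e^{-\mu_jh}.
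  \end{equation*}
  This is a bounded positive definite function, and it vanishes at
  infinity because the series converges uniformly.  If
  $j\leq d(s,t)<j+1$, then the $j$-th term alone is at least
  $e^{-\epsilon j}\geq e^{-\epsilon d(s,t)}$.

  Condition (ii) implies (iv), since balls are finite.  It also implies
  (iii), since completely contractive maps which converge pointwise still
  do so after tensoring with the identity.

  Now suppose that (i) fails.  We show that (iv), (v) and (iii) fail too.
  Let $C$ and $c$ be as in Theorem~\ref{thm:gap}.  If $T_n$ satisfies the
  first requirement in (iv), then for $d(s,t)\leq n$
  \begin{equation*}
    |u_{T_n}(s,t)-1|
      \leq\|T_n(\lambda_{st^{-1}})-\lambda_{st^{-1}}\|\leq1/2 .
  \end{equation*}
  Hence $\|T_n\|_{\cb}\geq e^{cn}/2C$, and (iv) fails.  A map as in (v)
  would satisfy $e^{-\epsilon R}\leq Ce^{-cR}\|T\|_{\cb}$ for all $R$,
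  which is impossible for $\epsilon<c$.

  For (iii), take $F_n$, $A_n$, $r$ and $\theta$ from
  Theorem~\ref{thm:matrices}.  Given a matrix $a$ on $F_n$, put
  \begin{equation*}
    \widehat a=\sum_{s,t\in F_n}a(s,t)\,\lambda_{st^{-1}}\otimes e_{st}
      \ \in\ \crg\otimes\B(l^2(F_n)),
  \end{equation*}
  where the $e_{st}$ are matrix units.  The map $a\mapsto\widehat a$ is a
  unital injective $*$-homomorphism.  Let $J_n$ be the isometry
  $\delta_t\mapsto\delta_t\otimes\delta_t$ of $l^2(F_n)$ into
  $l^2(\ga)\otimes l^2(F_n)$.  Comparing matrix entries gives
  \begin{equation}\label{eq:compress}
    J_n^*\,\widehat a\,J_n=a,\qquad
    J_n^*\,(T\otimes\id)(\widehat a)\,J_n=u_T\circ a .
  \end{equation}
  Identify $\bigoplus_nl^2(F_n)$ with $l^2(\N)$.  The operator
  $y=\bigoplus_n\widehat{A_n}$ is a finite sum
  \begin{equation*}
    y=\sum_{d(g,e)\leq r}\lambda_g\otimes a_g,\qquad
    a_g=\bigoplus_n\sum_{st^{-1}=g}A_n(s,t)e_{st}.
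  \end{equation*}
  Each $a_g$ is a contraction, having at most one non-zero entry in each
  row and column.  So $y$ belongs to $\crg\otimes_{\min}\B(l^2(\N))$.

  Choose a continuous $f:[0,1]\to[0,1]$ which is zero on $[0,\theta]$ and
  has $f(1)=1$.  Then $\|f(A_n)\|=1$ for all $n$, and
  $x=f(y)=\bigoplus_n\widehat{f(A_n)}$ has norm one.  Let $T$ be any
  completely bounded map which vanishes at infinity.  Compressing to the
  $n$-th summand and using \eqref{eq:compress}, we find
  \begin{equation*}
    \|(T\otimes\id)(x)-x\|\geq\|u_T\circ f(A_n)-f(A_n)\|
      \geq1-\|u_T\circ f(A_n)\| .
  \end{equation*}
  The last norm tends to zero by Theorem~\ref{thm:key}, so (iii) fails.

  The final assertion follows from Theorem~\ref{thm:yu}.
\end{proof}

We close the section by checking that the thresholds are optimal.  Let
$\ga$ be finitely generated, with a word metric.  Choose $K\geq2$ so that
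the ball of radius $n$ has at most $K^n$ elements.  For
$\varphi\in l^2(\ga)$ we have
\begin{equation*}
  \varphi(st^{-1})=\la\varphi(\,\cdot\,t^{-1}),\delta_s\ra ,
\end{equation*}
so this function lies in $S_0(\ga)$ and has norm at most $\|\varphi\|_2$.
The characteristic functions of balls thus give finite rank maps $T_n$
which fix $\lambda_g$ for $d(g,e)\leq n$ and have
$\|T_n\|_{\cb}\leq K^{n/2}$.  The function $\varphi(g)=K^{-d(g,e)}$ gives
a map as in (v), with $\epsilon=\log K$.  Finitely generated groups which
are not uniformly embeddable exist \cite{gromov,osajda}.  Hence
exponential growth cannot be allowed in (iv), nor can ``each $\epsilon$''
be replaced by ``some $\epsilon$'' in (v).  For the same reason the bound
in Theorem~\ref{thm:gap} cannot be made superexponential.

\section{Multipliers and the weak Haagerup property}\label{sec:wh}

The preceding results apply in particular to invariant multipliers.  Let
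$G$ be a locally compact group.  A continuous function $\varphi$ on $G$
is a {\it Herz--Schur multiplier\/} if $(x,y)\mapsto\varphi(y^{-1}x)$ is
a Schur multiplier.  These functions, with the Schur norm, form a Banach
algebra $B_2(G)$.  A change of variables shows that the function
$k_\varphi(s,t)=\varphi(st^{-1})$ has the same Schur norm.

\begin{definition}[Knudby \cite{knudby}]
  The group $G$ has the {\em weak Haagerup property\/} if some net in
  $B_2(G)\cap C_0(G)$, bounded in the norm of $B_2(G)$, converges to $1$
  uniformly on compact sets.  The infimum of the possible bounds is the
  {\em weak Haagerup constant\/} of $G$.
\end{definition}

The following theorem was proved in \cite{kl} when the constant is $1$.

\begin{thm}\label{thm:wh}
  A second countable locally compact group $G$ with the weak Haagerup
  property is uniformly embeddable in a Hilbert space.  Its Baum--Connes
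  assembly map with coefficients is split injective.
\end{thm}

\begin{proof}
  Give $G$ a left invariant metric which defines its topology and has
  compact closed balls \cite{struble}.  Let $(\varphi_i)$ be a net as in
  the definition, with norms at most $M$.  The functions
  $\varphi_i(y^{-1}x)$ belong to $S_0(G)$ and tend to $1$ uniformly on
  each set $\{d\leq R\}$.  If $G$ did not embed, Theorem~\ref{thm:gap}
  would give $1\leq CMe^{-cR}$ for all $R$, which is absurd.  Split
  injectivity holds for every uniformly embeddable second countable
  locally compact group, by a theorem of Deprez and Li
  \cite[Theorem 3.5]{dl}.
\end{proof}

For a discrete group $\ga$ the bound can be dropped.  Let $Q(\ga)$ be the
norm closure in $B_2(\ga)^*$ of the span of the point evaluations.  It is
a predual of $B_2(\ga)$ \cite{dch}.  The approximation property of
Haagerup and Kraus \cite{hk} asks that $1$ be a weak$^*$ limit of
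finitely supported functions.  Both that property and the weak Haagerup
property imply the hypothesis of the next theorem.

\begin{thm}\label{thm:weakstar}
  Let $\ga$ be a countable discrete group.  If $1$ lies in the weak$^*$
  closure of $B_2(\ga)\cap c_0(\ga)$, then $\ga$ is uniformly embeddable
  in a Hilbert space and satisfies the Novikov conjecture.
\end{thm}

\begin{proof}
  Suppose that $\ga$ does not embed.  Take $A_n$, $v_n$ and $\theta$ as
  before, and fix a free ultrafilter $\U$.  For $f\in C[0,1]$ define
  \begin{equation*}
    \omega_f(\varphi)=\lim_\U\la(k_\varphi\circ f(A_n))v_n,v_n\ra,
    \qquad\varphi\in B_2(\ga).
  \end{equation*}
  Then $\omega_f$ is linear in $f$, and $\|\omega_f\|\leq\|f\|_\infty$ by
  \eqref{eq:factor}.  If $f$ is a polynomial, the matrices $f(A_n)$ have
  bounded width, so $\omega_f(\varphi)$ depends only on the values of
  $\varphi$ on a fixed finite set.  In this case $\omega_f$ is a linear
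  combination of point evaluations.  By uniform approximation,
  $\omega_f\in Q(\ga)$ for every $f$.

  Now take $f$ to be zero on $[0,\theta]$, with $f(1)=1$.  Then
  $\omega_f(1)=1$, because $A_nv_n=v_n$.  But $\omega_f$ vanishes on
  $B_2(\ga)\cap c_0(\ga)$ by Theorem~\ref{thm:key}.  So $1$ is not in the
  weak$^*$ closure of this subspace.
\end{proof}

\section{Remarks}

\renewcommand{\theenumi}{\arabic{enumi}}
\begin{enumerate}
\item Roe and Willett \cite{rw} showed that a space of bounded geometry
  without Property A has a non-compact ghost in its uniform Roe algebra.
  If the space is not even uniformly embeddable, Li, Zhang and Zhu
  \cite{lzz} find a non-compact positive $a$ in that algebra such that
  $k\circ a$ is compact for every normalized positive definite $k$
  vanishing at infinity.  For groups, Theorem~\ref{thm:key} shows that
  one operator works for all $k\in S_0(\ga)$.  Translate the sets $F_n$
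  on the right to make them disjoint, and take $a=\bigoplus_nf(A_n)$,
  with $f$ as in the proof of Theorem~\ref{thm:main}.

\item Whether a map vanishes at infinity depends on the basis
  $(\lambda_g)$.  So, unlike exactness, the conditions in
  Theorem~\ref{thm:main} are not stated in terms of the algebra alone.
  We have not settled whether uniform embeddability is determined by
  $\crg$, or by the von Neumann algebra $L(\ga)$.  The latter question is
  recorded in \cite[Appendix B.5]{qed}.  Theorem~\ref{thm:wh} does give
  an intrinsic sufficient condition, since $\ga$ has the weak Haagerup
  property exactly when $L(\ga)$ does \cite{knudby}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{qed}
C.~An, Q.~Ye, M.~Pan, and J.~Zhang, \emph{QED: an open-source multi-agent
  system for generating mathematical proofs on open problems},
  arXiv:2604.24021, 2026.

\bibitem{dch}
J.~De~Canni\`ere and U.~Haagerup, \emph{Multipliers of the Fourier
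  algebras of some simple Lie groups and their discrete subgroups},
  Amer. J. Math. \textbf{107} (1985), 455--500.

\bibitem{dl}
S.~Deprez and K.~Li, \emph{Property A and uniform embedding for locally
  compact groups}, J. Noncommut. Geom. \textbf{9} (2015), 797--819.

\bibitem{dr}
Z.~Dong and Z.-J. Ruan, \emph{A Hilbert module approach to the Haagerup
  property}, Integral Equations Operator Theory \textbf{73} (2012),
  431--454.

\bibitem{gromov}
M.~Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal.
  \textbf{13} (2003), 73--146.

\bibitem{gk}
E.~Guentner and J.~Kaminker, \emph{Exactness and the Novikov conjecture},
  Topology \textbf{41} (2002), 411--418.

\bibitem{hk}
U.~Haagerup and J.~Kraus, \emph{Approximation properties for group
  $C^*$-algebras and group von Neumann algebras}, Trans. Amer. Math. Soc.
  \textbf{344} (1994), 667--699.

\bibitem{knudby}
S.~Knudby, \emph{The weak Haagerup property}, Trans. Amer. Math. Soc.
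  \textbf{368} (2016), 3469--3508.

\bibitem{kl}
S.~Knudby and K.~Li, \emph{A Schur multiplier characterization of coarse
  embeddability}, Bull. Belg. Math. Soc. Simon Stevin \textbf{22} (2015),
  403--409.

\bibitem{lzz}
K.~Li, J.~Zhang, and J.~Zhu, \emph{Characterisations for coarse
  embeddability via quasi-locality and Schur multipliers},
  arXiv:2610.21632, 2026.

\bibitem{osajda}
D.~Osajda, \emph{Small cancellation labellings of some infinite graphs
  and applications}, Acta Math. \textbf{225} (2020), 159--191.

\bibitem{ostrovskii}
M.~I. Ostrovskii, \emph{Coarse embeddability into Banach spaces},
  Topology Proc. \textbf{33} (2009), 163--183.

\bibitem{ozawa}
N.~Ozawa, \emph{Amenable actions and exactness for discrete groups},
  C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 691--695.

\bibitem{paulsen}
V.~Paulsen, \emph{Completely bounded maps and operator algebras},
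  Cambridge University Press, 2002.

\bibitem{rw}
J.~Roe and R.~Willett, \emph{Ghostbusting and property A}, J. Funct.
  Anal. \textbf{266} (2014), 1674--1684.

\bibitem{schoenberg}
I.~J. Schoenberg, \emph{Metric spaces and positive definite functions},
  Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\bibitem{sty}
G.~Skandalis, J.~L. Tu, and G.~Yu, \emph{The coarse Baum--Connes
  conjecture and groupoids}, Topology \textbf{41} (2002), 807--834.

\bibitem{struble}
R.~A. Struble, \emph{Metrics in locally compact groups}, Compositio Math.
  \textbf{28} (1974), 217--222.

\bibitem{tessera}
R.~Tessera, \emph{Coarse embeddings into a Hilbert space, Haagerup
  property and Poincar\'e inequalities}, J. Topol. Anal. \textbf{1}
  (2009), 87--100.

\bibitem{yu}
G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a
  uniform embedding into Hilbert space}, Invent. Math. \textbf{139}
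  (2000), 201--240.

\bibitem{zd}
Y.~Zhao and Z.~Dong, \emph{A locally reflexive and nonexact reduced group
  $C^*$-algebra}, arXiv:2612.04945, 2026.

\end{thebibliography}

\end{document}
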